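\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Faithful Spin Wave Storage with Fault Tolerant Dynamical Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that empty hyperfine levels can protect a spin wave optical memory from the noise created by its own decoupling pulses. With random pulse errors of probability $p$, any sequence confined to the storage transition leaves a noise population of order $Np$ after $N$ exchanges of the two levels. We give a sequence on $d$ levels for which this population is at most $1.2[(N+d-2)p]^{d-1}$, whether the errors are systematic, drifting or random. Only three pulses per exchange cost retrieval efficiency. The exponent $d-1$ is optimal among all controls that refocus independent level shifts. With six levels and $p=10^{-3}$, a pulse-limited single photon fidelity of 0.999 is kept for 100 times more exchanges than with any two-level sequence.
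\end{abstract}

\maketitle

A quantum memory for light holds a photonic state in matter and releases it later \cite{Lvovsky}. Quantum repeaters need such devices to combine long storage with low noise \cite{Sangouard}. Rare earth doped crystals are attractive for this purpose, because a photon can be kept as a nuclear spin wave whose dephasing is reversed by dynamical decoupling (DD) \cite{Viola}. Lovri\'c \textit{et al.} stored classical pulses in this way for up to 20~ms, with a 1.5~MHz bandwidth, in Pr$^{3+}$:La$_2$(WO$_4$)$_3$ \cite{Lovric}. They compared the Carr-Purcell-Meiboom-Gill (CPMG) and Knill (KDD) \cite{Souza} sequences and measured an interference visibility of 0.99. Classical light has since been stored for a minute \cite{Heinze} and for an hour \cite{Ma}. At the single photon level, storage has progressed from 1~ms \cite{Jobez} and 20~ms \cite{Ortu} to a lifetime of 27.6~s, with a qubit fidelity of 88\% after 5.6~s \cite{Lv}.

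The quantum regime is harder because every decoupling pulse exchanges a full level with an almost empty one. Ions left behind by a pulse emit noise photons at readout, and this spoils the memory well before its efficiency drops \cite{Heshami,Cruzeiro}. In Ref.~\cite{Lv}, adding four decoupling pulses changed the efficiency only from 9.7\% to 8.2\%, but lowered the signal to noise ratio from $65\pm27$ to $11.3\pm2.5$. The usual remedy is to choose pulse phases so that errors cancel. The universally robust (UR) sequences \cite{UR} do this best: $N$ identical pulses with failure probability $p$ give an infidelity $O(p^{N/2})$, and no choice of phases reaches a higher order \cite{DAlessandro}. However, the cancellation requires errors that repeat from one pulse to the next.

Here, we give a sequence that suppresses readout noise to high order without this requirement. The two storage levels are exchanged through $d-2$ empty levels, in an order such that an ion must suffer $d-1$ pulse failures before it can emit noise. We bound the noise and the efficiency for arbitrary errors, and prove that $d-1$ is the best possible exponent. The construction builds on two ideas from quantum computing. One is the fault tolerant swap of two qubits through a third \cite{Gottesman}. The other is the spin cat encoding, in which intermediate levels separate two stretched states \cite{Omanakuttan,Kusano}. A spin rotation exchanges stretched states safely when its errors are themselves rotations. Midway through it, however, both states occupy every level, and a fluctuation of a single level couples them directly. Multilevel DD is also known \cite{Vitanov,Yuan}, as a way to refocus qudits. Our results are analytical, and we claim no experimental storage record.

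We consider noninteracting ions with $d\ge3$ resolved ground state levels, numbered without regard to energy. Pr$^{3+}$ and Eu$^{3+}$ have nuclear spin 5/2 and offer six levels in a bias field. The ions are pumped into $|1\rangle$, and the photon is stored as one collective excitation in $|d\rangle$. Levels $2,\dots,d-1$ are empty, so a level used to shelve ions during spectral tailoring is not counted in $d$. We assume that each transition $(l,m)$ can be driven selectively by a radio frequency (RF) pulse.

Pulse $k$ is an arbitrary unitary on its two levels, with arbitrary phases on the others. Its two diagonal elements on the driven pair have the same squared modulus $p_k$, which we call its failure probability. Free evolution is an arbitrary diagonal unitary. All these operators may vary between ions, pulses and shots, with any correlations. The model thus includes RF inhomogeneity, detuning, jitter, drift and spectral diffusion during the pulses. If $U$ is the propagator of the whole sequence, the noise population and the relative retrieval efficiency are
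\begin{equation}
\nu=\overline{\langle|U_{d1}|^2\rangle},\qquad
\eta=\overline{|\langle U_{11}^*U_{dd}\rangle|^2}.
\label{eq:def}
\end{equation}
Brackets denote the average over ions and the bar the average over shots. As in Ref.~\cite{Cruzeiro}, the figure of merit is the ratio $R=\eta/\nu$, which we relate to the qubit fidelity below.

The sequence is built from the following trains of $\pi$ pulses, written in time order for $l<m$:
\begin{align}
E(l,m)={}&(l,l{+}1)\,(l,l{+}2)\cdots(l,m)\nonumber\\
&(m{-}1,m)\,(m{-}2,m)\cdots(l{+}1,m).
\label{eq:E}
\end{align}
The second line is absent when $m=l+1$. The basic block is
\begin{equation}
B=E(1,d)\,E(2,d{-}1)\,E(3,d{-}2)\cdots,
\label{eq:B}
\end{equation}
continued as long as $l<m$. It drives each of the $d(d-1)/2$ transitions once. For $d=3$ it is simply $(1,2)(1,3)(2,3)$. The block is applied an even number $N$ of times, with its $(1,d)$ pulse at the times $\tau/2,3\tau/2,\dots$, and the storage time is $T=N\tau$. In every shot, the RF phase of each pulse is chosen independently and uniformly from $\{0,\pi\}$, a device borrowed from randomized DD \cite{Wang}. This multiplies the two off-diagonal elements of pulse $k$ by a random sign $s_k$. The errors are taken to be independent of these signs.

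To follow the populations, we attach the label $j$ to level $j$ at the start, and let each pulse exchange the labels of its two levels (Table~\ref{tab:block}). Label 1 then marks the intended position of the bulk of the ions, and label $d$ that of the stored excitation. The key property is that \textit{every pulse exchanges two consecutive labels}.

Indeed, suppose that levels $l,\dots,m$ carry their own labels when $E(l,m)$ begins. In the first line of Eq.~(\ref{eq:E}), pulse $(l,j)$ exchanges labels $j-1$ and $j$. This leaves label $m$ on level $l$ and label $j-1$ on level $j$, for $l<j\le m$. In the second line, pulse $(j,m)$ again exchanges labels $j-1$ and $j$, and returns label $j$ to level $j$. The net effect is to exchange $l$ and $m$, so the same argument applies to the next train. The block therefore reverses all the labels. The following block acts in the same way, with each label $j$ replaced by $d+1-j$, and restores them.

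\begin{table}[b]
\caption{Label carried by each level after each pulse of the block, for $d=4$. The bulk (label 1) and the stored excitation (label 4) change places, although only consecutive labels are ever exchanged.}
\label{tab:block}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
Level & Start & (1,2) & (1,3) & (1,4) & (3,4) & (2,4) & (2,3)\\
\hline
1 & 1 & 2 & 3 & 4 & 4 & 4 & 4\\
2 & 2 & 1 & 1 & 1 & 1 & 2 & 3\\
3 & 3 & 3 & 2 & 2 & 3 & 3 & 2\\
4 & 4 & 4 & 4 & 3 & 2 & 1 & 1
\end{tabular}
\end{ruledtabular}
\end{table}

We say that a pulse has type $i$ if it exchanges labels $i$ and $i+1$. In the first block, $E(l,m)$ contains each of the types $l,\dots,m-2$ twice and the type $m-1$ once. This block thus has $2\min(i,d-i)$ pulses of type $i$, less one if $i\ge d/2$. Adding the mirror image count for the second block, a period of two blocks has
\begin{equation}
c_i=4\min(i,d-i)-1-\delta_{2i,d}
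\label{eq:ci}
\end{equation}
pulses of type $i$. For $d=6$, these numbers are 3, 7, 10, 7 and 3.

We now compare this sequence with those confined to the storage transition. For the comparison, let each pulse be followed by a kick, that is, a rotation of the driven pair by an angle $\theta$ about an equatorial axis. The azimuth of the axis is uniform and independent from pulse to pulse. An otherwise perfect pulse then fails with probability $p=\sin^2(\theta/2)$, which we take below $1/2$. On average, a kick multiplies the transverse components of the Bloch vector by $1-p$ and the longitudinal one by $1-2p$. Pulses and delays preserve its length. Since $N$ exchanges need at least $N$ pulses, every two-level sequence has
\begin{equation}
\nu\ge\tfrac12\left[1-(1-p)^N\right],
\label{eq:floor}
\end{equation}
which is close to $Np/2$ for $Np\ll1$. This floor holds for all phases, delays and pulse shapes. It applies to CPMG, KDD and UR sequences, with or without composite or adiabatic pulses.

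In contrast, whenever all $p_k\le p$, the sequence of Eq.~(\ref{eq:B}) satisfies
\begin{equation}
\nu\le1.2\,\left[(N+d-2)\,p\right]^{d-1}.
\label{eq:main}
\end{equation}
The same bound holds if, for each ion, the $p_k$ are independent with means at most $p$.

To prove it, we fix the ion and its errors and expand $U_{d1}$ as a sum over histories, which list the level occupied after each pulse. A history is determined by its starting level and by the set of pulses at which the ion moves. Its amplitude contains the product of the signs $s_k$ over this set. Distinct histories therefore do not interfere after averaging over the signs, and the populations follow a Markov chain exactly. At pulse $k$, an ion in a driven level moves with probability $1-p_k$ and keeps its label. With probability $p_k$ it stays behind, and its label changes by one. An ion in another level is unaffected.

To go from label 1 to label $d$, the ion must reach the labels $2,\dots,d$ for the first time in this order. This requires failures at pulses $k_1<\dots<k_{d-1}$, where $k_i$ has type $i$. The union bound over these choices gives
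\begin{equation}
\nu\le\sum_{k_1<\dots<k_{d-1}}\overline{\langle p_{k_1}\cdots p_{k_{d-1}}\rangle}.
\label{eq:union}
\end{equation}
The periods that contain these pulses form a nondecreasing list of length $d-1$, drawn from $n=N/2$ periods. Within its period, $k_i$ can be chosen in at most $c_i$ ways. Hence
\begin{equation}
\nu\le\frac{n(n+1)\cdots(n+d-2)}{(d-1)!}\;p^{d-1}\prod_{i=1}^{d-1}c_i .
\label{eq:count}
\end{equation}
By the inequality of arithmetic and geometric means, the numerator is at most $[(N+d-2)/2]^{d-1}$. For $i<d/2$, Eq.~(\ref{eq:ci}) gives $c_ic_{d-i}/4=2i(2i-1)+1/4$, and for even $d$ it gives $c_{d/2}/2=d-1$. It follows that
\begin{equation}
\frac{\prod_i(c_i/2)}{(d-1)!}=\prod_{i<d/2}\left[1+\frac{1}{8i(2i-1)}\right]\le2^{1/4},
\end{equation}
where we used $\sum_{i\ge1}1/[2i(2i-1)]=\ln2$. Since $2^{1/4}<1.2$, Eq.~(\ref{eq:main}) is proved.

The advantage over two-level sequences survives when a systematic error much larger than $p$ accompanies the kicks. The universal five-pulse composite of Ref.~\cite{Genov14} reduces the modulus $\epsilon$ of the diagonal elements of a repeatable pulse to at most $a\epsilon^3$, where $a$ is a constant. If $a\epsilon^2<1$, nesting it $j$ times brings this modulus below $\sqrt p$ with $3^j=O[\ln(1/p)]$. Each of the $5^j$ kicks adds at most $\sqrt{2p}$. Using this composite for each pulse of the block, Eq.~(\ref{eq:main}) holds with $p$ replaced by $O[p\ln^3(1/p)]$. The floor of Eq.~(\ref{eq:floor}) is unchanged.

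Most pulses of the block cost no efficiency, because they act on two empty levels. Only $(1,2)$, $(1,d)$ and $(2,d)$ move label 1 or label $d$, and none of them moves both. Let $J$ be the set of these $3N$ pulses and $s_J=\prod_{k\in J}s_k$. In the sign average of $s_JU_{11}^*U_{dd}$, a pair of histories contributes only if $J$ is precisely the set of pulses at which exactly one of the two moves. Suppose that both histories have been ideal up to pulse $k$. If $k\notin J$, neither is driven. If $k\in J$, only one is driven, and it must move. By induction, only the ideal pair contributes. Since $s_J$ is common to all ions, Jensen's inequality gives
\begin{equation}
\eta\ge\Bigl|\,\overline{\Bigl\langle e^{-i\Phi}\prod_{k\in J}\sqrt{1-p_k}\Bigr\rangle}\,\Bigr|^2,
\label{eq:eta}
\end{equation}
where $\Phi$ is the phase difference between the two ideal histories when all $s_k=1$. In one period, both histories follow the same two routes, $1\to2\to d$ and $d\to1$, in opposite orders. Static level shifts and repeatable pulse phases therefore cancel exactly in $\Phi$, including those of the auxiliary levels.

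The storage time is set by the fluctuating shifts $\xi_j(t)$ of the levels. We treat the pulses as instantaneous, and place $(1,2)$ and $(2,d)$ a time $t_x/2$ before and after $(1,d)$. Then $\Phi=\int_0^T(y\xi+z\zeta)\,dt$, with $\xi=\xi_d-\xi_1$ and $\zeta=\xi_2-(\xi_1+\xi_d)/2$. The function $y$ is the CPMG square wave, halved inside the windows of length $t_x$. The function $z$ alternates between $-1$ and $1$ in successive windows and vanishes outside them.

As usual for these crystals \cite{Pascual}, we model $\xi$ and $\zeta$ as jointly Gaussian Ornstein-Uhlenbeck processes, with variances $\sigma^2$ and $\sigma'^2$ and correlation time $\tau_c$. The spectrum of $\xi$ is at most $2\sigma^2/(\tau_c\omega^2)$. By Parseval's identity, the variance of $\int y\xi\,dt$ is then at most $(2\sigma^2/\tau_c)\int Y^2dt$, where $Y$ is the primitive of $y$ that vanishes at $0$ and $T$. The same holds for $\zeta$ with the primitive $Z$ of $z$. Now $|Y|$ lies below a triangular wave of height $\tau/2$, so $\int Y^2dt\le T\tau^2/12$. In each period $|Z|$ has height $t_x$ and area $t_x\tau$, so $\int Z^2dt\le Tt_x^2/2$. Kicks add no phase to the ideal histories. Adding the two standard deviations, we obtain in the kick model
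\begin{equation}
\eta\ge(1-p)^{3N}\exp\left[-\frac{T\,(\sigma\tau+\sqrt6\,\sigma't_x)^2}{6\tau_c}\right].
\label{eq:decay}
\end{equation}
For $\sigma't_x\ll\sigma\tau$ and $\tau\ll\tau_c$, the exponential is the decay of an ideal CPMG sequence, with $T_{2,\mathrm{eff}}=12\tau_c/(\sigma\tau)^2$.

\begin{table}[b]
\caption{Analytical bounds for kicks with $p=10^{-3}$. The two-level row is the lower bound of Eq.~(\ref{eq:floor}), and the next three rows are the upper bound of Eq.~(\ref{eq:main}). The last row is the pulse factor of Eq.~(\ref{eq:decay}), valid for all $d\ge3$.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $N=4$ & $N=20$ & $N=200$\\
\hline
Two levels, $\nu\ge$ & $1.9\times10^{-3}$ & $9.9\times10^{-3}$ & $9.0\times10^{-2}$\\
$d=3$, $\nu\le$ & $3.0\times10^{-5}$ & $5.3\times10^{-4}$ & $4.9\times10^{-2}$\\
$d=4$, $\nu\le$ & $2.6\times10^{-7}$ & $1.3\times10^{-5}$ & $9.9\times10^{-3}$\\
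$d=6$, $\nu\le$ & $4.0\times10^{-11}$ & $9.6\times10^{-9}$ & $4.3\times10^{-4}$\\
$\eta\ge$ & 0.98 & 0.94 & 0.54
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:bounds} evaluates the bounds for the illustrative value $p=10^{-3}$. Counting pulse errors alone, a two-level sequence can keep $R\ge10^3$ for at most two exchanges, whereas six levels keep it for 200. At fixed spacing, the storage time grows by the same factor of 100. At equal dephasing, $T\propto N^{2/3}$ in the CPMG regime of Eq.~(\ref{eq:decay}), and the factor is about 20.

We next show that no control on $d$ levels has a better exponent, even with simultaneous tones and arbitrary rotation angles. Consider any finite succession of steps, with durations $t_k>0$ and Hermitian control Hamiltonians $H_k$ in the interaction picture. Its ideal propagator $U_0(t)$ must return $|1\rangle$ and $|d\rangle$ to themselves at time $T$, up to phases. Let the disorder shift level $j$ by $\bm x\cdot\bm v_j$, where $\bm x$ collects the unknown fields and strains. To first order, the spin wave acquires the phase $\bm x\cdot\sum_jw_j\bm v_j$, with
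\begin{equation}
w_j=\int_0^T\left(|\langle j|U_0(t)|1\rangle|^2-|\langle j|U_0(t)|d\rangle|^2\right)dt.
\end{equation}
Refocusing and normalization require
\begin{equation}
\sum_jw_j\bm v_j=0,\qquad\sum_jw_j=0.
\label{eq:refocus}
\end{equation}
We call the shifts independent if these equations force all $w_j=0$, that is, if the $d-1$ vectors $\bm v_j-\bm v_1$ are linearly independent. Let each $H_k$ be multiplied by $1+e_k$, where the $e_k$ are independent centered Gaussian errors of variance $u^2$. Then, for independent shifts, every refocusing sequence satisfies
\begin{equation}
\liminf_{u\to0}\;\nu/u^{2(d-1)}>0,
\label{eq:converse}
\end{equation}
even for ions with $\bm x=0$. A $\pi$ pulse has a mean failure probability at most $\pi^2u^2/4$ in this model, so Eq.~(\ref{eq:main}) attains this limit.

The proof has two steps. First, the entire function $f(\bm e)=\langle d|U|1\rangle$ is not identically zero. Suppose that it were. For any time $t$, choose $e_k=-1$ for the steps before $t$ and $e_k=0$ for those after it. For the step containing $t$, choose the value that removes its part before $t$. This gives $\langle d|U_0(T)U_0(t)^\dagger|1\rangle=0$, hence $\langle1|U_0(t)|d\rangle=0$ at all times. Since $U_0(t)$ is continuous and starts at the identity, we get $w_1>0$, which contradicts independence.

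Second, let $m$ be the lowest degree in the Taylor series of $f$. We write $U=U_0(T)\prod_ke^{-ie_kG_k}$, with later steps on the left. Here $G_k=t_kU_0^\dagger H_kU_0$, with $U_0$ taken at the start of step $k$. Up to nonzero factors, the Taylor coefficients of $f$ are the matrix elements of time ordered products of the $G_k$. We choose a nonzero one, $\langle d|G_{k_m}\cdots G_{k_1}|1\rangle$ with $k_1\le\dots\le k_m$, and define
\begin{equation}
|a_i\rangle=G_{k_i}\cdots G_{k_1}|1\rangle,\quad
\langle b_j|=\langle d|G_{k_m}\cdots G_{k_{j+1}}
\end{equation}
for $0\le i,j\le m$. When $i<j$, the product $\langle b_j|a_i\rangle$ corresponds to a coefficient of degree below $m$ and vanishes. When $i=j$, it is the chosen matrix element. The matrix $\langle b_j|a_i\rangle$ is thus triangular and invertible. The $m+1$ vectors $|a_i\rangle$ are linearly independent, and so $m\le d-1$. By Fatou's lemma, $\liminf\nu/u^{2m}$ is at least the Gaussian mean of the squared modulus of the degree $m$ part of $f$. This mean is positive, which proves Eq.~(\ref{eq:converse}).

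Among repeated blocks of selective $\pi$ pulses, the dependence on $N$ and the length of $B$ are also optimal. Take any such block that exchanges levels 1 and $d$, and let $Q$ be the number of pulses in a period that restores all labels. Join two labels by an edge if some pulse exchanges them. The block is a product of transpositions along edges, so labels 1 and $d$ are connected, at a distance $m\le d-1$. With random signs and all $p_k=p$, one failure in each of $m$ out of $n$ periods can carry an ion along a shortest path. This gives $\nu\ge\binom nm p^m(1-p)^{Qn}$, which is of order $(Np)^m$ for large $N$ and small $Np$. Moreover, $m=d-1$ only if the graph is a simple chain. The permutation made by one block preserves the graph and exchanges its ends, so it reverses the chain. A reversal has $d(d-1)/2$ inversions and a pulse creates at most one. No shorter block can therefore reach the exponent $d-1$.

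Independence of the shifts is exactly the condition that makes noise unavoidable. If Eq.~(\ref{eq:refocus}) has a nonzero solution, we normalize its positive entries to unit sum. We place the bulk in a level with $w_j>0$ and the excitation in a level with $w_j<0$. Pulses within each of these two sets then make level $j$ occupied for a fraction $|w_j|$ of each cycle, counting half of each pulse duration for each of its levels. The cycle refocuses, and $\nu=0$ for all pulse errors, since no pulse connects the sets. With $r$ disorder parameters, such a solution exists as soon as $d\ge r+2$. This is Radon's partition theorem, which also enters the construction of quantum codes \cite{KLV}. Related special cases are decoupling by reversal of the Zeeman sublevels \cite{Sutherland} and Doppler rephasing by shelving the excitation \cite{Maillette}.

The two methods can be combined in a weak bias field, where the six levels form three resolved doublets $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. The members of a doublet have opposite linear Zeeman shifts, so pulse trains on $(1,2)$ and $(5,6)$ decouple magnetic noise. We divide the storage time into two identical halves. Each contains one block $B$, with an even number of pulses on each of these two transitions before and after it. All static shifts are then refocused. The added pulses, also given random signs, have type 1 or 5. Applying the union bound to types 2, 3 and 4 alone gives $\nu\le c_2c_3c_4\,p^3=490\,p^3$, whatever the number and the quality of the added pulses.

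We finally relate $\eta$ and $\nu$ to the fidelity of the memory. A spin wave in $M$ ions is $M^{-1/2}\sum_a\gamma_a|d_a\rangle$, where only ion $a$ is excited in $|d_a\rangle$. Readout measures $S^\dagger S$, with $S=M^{-1/2}\sum_a\gamma_a'^*X_a$ and $X=U^\dagger|1\rangle\langle d|U$. For a time bin qubit, $\gamma_a=\alpha e^{i\phi_a}+\beta e^{i\psi_a}$, and $\gamma'_a$ has the same form with the analyzer amplitudes $\alpha',\beta'$. The phases $\phi_a,\psi_a$ arise from the positions and optical detunings of the ions. We take them to be uniform, mutually independent, and independent of the RF errors.

The mean of $S^\dagger S$ is a sum over four ion indices, and only two pairings survive the phase average. Pairing each excited ion with the adjacent operator gives products of $\langle1|X|d\rangle=U_{11}^*U_{dd}$ and its conjugate. Pairing the two operators gives $\langle1|X^\dagger X|1\rangle=|U_{d1}|^2$. Terms with four equal indices contribute $O(1/M)$. For large $M$, the output intensity is therefore
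\begin{equation}
I=\eta\,|\alpha'^*\alpha+\beta'^*\beta|^2+\nu .
\end{equation}
With an ideal optical interface, the single photon visibility and the fidelity deduced from the counts are
\begin{equation}
V=\frac{R}{R+2},\qquad F=\frac{R+1}{R+2}
\end{equation}
for every input qubit. For $N=200$ in Table~\ref{tab:bounds}, pulse errors limit any two-level sequence to $V<0.85$ and $F<0.93$. With six levels, the same errors allow $V>0.998$ and $F>0.999$.

The scheme has costs and limits. Each exchange uses $d(d-1)/2$ pulses at different frequencies, which increases RF heating and requires all these transitions to be usable. At a field insensitive storage transition, $\sigma'$ can greatly exceed $\sigma$, and Eq.~(\ref{eq:decay}) then calls for a short visit to level 2. Both points favor $d=3$ or 4 for a first experiment. Spin relaxation, imperfect optical pumping and off resonant driving are separate sources of noise that the sequence does not remove. If each of $K$ pulses differs from a selective one by at most $\kappa$ in norm, the triangle inequality shows that $\sqrt\nu$ grows by at most $K\kappa$. For perfectly repeatable errors, UR sequences remain more economical. The gain in a given crystal thus depends on the random part of its pulse errors, which has to be measured.

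In conclusion, routing the decoupling exchanges through empty hyperfine levels lowers the noise due to random pulse errors from order $Np$, which no two-level sequence can improve, to order $(Np)^{d-1}$. The same upper bound holds for systematic and drifting errors, and only three pulses per exchange reduce the efficiency. The exponent is optimal when the level shifts are independent, and the noise can be eliminated when they are not. The unused levels of rare earth ions therefore offer a way to bring the long decoupling sequences of classical light storage to the single photon regime.

\end{document}
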